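\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{theoremnumb}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UCd}{\mathrm{UC}_{\D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Sh}{\mathrm{Sh}}
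\newcommand{\Lp}{(\mathrm{L}_p)}
\newcommand{\Lz}{(\mathrm{L}_0)}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\wid}{wd}

\title{Largeness and henselianity in N{}IP fields and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Shelah's conjecture on NIP fields is equivalent to the assertion that every infinite NIP field is large, and that it implies Johnson's conjecture that every NIP commutative ring is a finite product of henselian local rings. Both results come from an unconditional theorem, which extracts an infinite non-large field from any counterexample to either conjecture. In characteristic $0$, it follows that Shelah's conjecture holds exactly when the uniform companion for fields with free operators is consistent with the theory of every NIP field. We also obtain Johnson's conjecture for all strongly dependent rings.
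\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In \cite{mohamed}, Mohamed extended Tressl's uniform companion \cite{tressl} to the free operators of Moosa and Scanlon \cite{moosa-scanlon}. For a local, finite-dimensional algebra $\D$, he found one theory $\UCd$ such that $T\cup\UCd$ is the model companion of $T\cup\text{``$\D$-fields''}$ for every model complete theory $T$ of large fields of characteristic $0$. He showed that $T\cup\UCd$ is NIP when $T$ is. He also observed that the stable case produces nothing new, because large stable fields are separably closed by the theorem of Johnson, Tran, Walsberg, and Ye \cite{jtwy}. This paper determines the strength of the largeness hypothesis in the NIP case.

Two conjectures govern the algebra of NIP structures.
\begin{itemize}
\item \emph{Shelah's conjecture} (see \cite{shelah,hhj-survey}): an infinite NIP field is separably closed, real closed, or admits a nontrivial henselian valuation.
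\item \emph{The generalised henselianity conjecture} (Johnson \cite{johnson-noetherian}): an NIP ring is a finite product of henselian local rings.
\end{itemize}
The first would classify NIP fields completely, by work of Anscombe and Jahnke \cite{anscombe-jahnke}. Johnson proved both in finite dp-rank \cite{johnson-vi,johnson-noetherian}, and the second for $\mathbb{F}_p$-algebras \cite{johnson-fp}. Johnson and Ye recently proved the first for strongly stable fields \cite{johnson-ye}.

The fields in Shelah's list are all large, but so are many others. By \cite{jtwy}, the stable case of the conjecture is nevertheless equivalent to the largeness of infinite stable fields. We prove that the same is true of the whole conjecture.

\begin{theoremnumb}\label{thm-one}
Let $p$ be $0$ or a prime. The following are equivalent:
\begin{enumerate}
\item[\normalfont (i)] every infinite NIP field of characteristic $p$ is large;
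\item[\normalfont (ii)] Shelah's conjecture holds in characteristic $p$.
\end{enumerate}
Fix a local, finite-dimensional $\Q$-algebra $\D$ with residue field $\Q$. For $p=0$, these are also equivalent to each of the following statements about pure fields:
\begin{enumerate}
\item[\normalfont (iii)] every NIP field of characteristic $0$ is very slim;
\item[\normalfont (iv)] $\Th(K)\cup\UCd$ is consistent for every NIP field $K$ of characteristic $0$.
\end{enumerate}
\end{theoremnumb}

Halevi, Hasson, and Jahnke \cite{hhj-vtop} showed that Shelah's conjecture implies the second conjecture for valuation rings. The corresponding implication for arbitrary rings is proposed in \cite{johnson-translating}. We prove it.

\begin{theoremnumb}\label{thm-two}
Shelah's conjecture in characteristic $0$ implies the generalised henselianity conjecture.
\end{theoremnumb}

Both theorems follow from a statement which does not depend on any conjecture. Call a class of NIP structures \emph{closed} if it is closed under elementary extensions, Shelah expansions, and interpretations. We will need only a small part of largeness, which we call \emph{Kummer largeness}: for $m$ invertible in the field, each finite system $1+a_jx=y_j^m$ has a solution with $x$ and all $y_j$ nonzero.

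\begin{theoremnumb}\label{thm-three}
Let $\CC$ be a closed class in which every infinite field of characteristic $p$ is Kummer large. Then
\begin{enumerate}
\item[\normalfont (i)] every infinite field of characteristic $p$ in $\CC$ is separably closed, real closed, or has a nontrivial henselian valuation definable in the language of rings;
\item[\normalfont (ii)] if $p=0$, every ring in $\CC$, of any characteristic, is a finite product of henselian local rings.
\end{enumerate}
\end{theoremnumb}

Thus the closed class generated by a counterexample to either conjecture contains an infinite field that is not large. We verify the hypothesis for strongly dependent structures, so the generalised henselianity conjecture holds outright for strongly dependent rings.

\begin{remark*}
We do not settle either conjecture in full. Nor do we prove that each individual large NIP field satisfies Shelah's conjecture: our argument uses largeness for the residue fields of certain externally definable subrings, as well as for the field itself.
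\end{remark*}

In Section~\ref{sec-topology} we show that the affine images of a definable subgroup of $K^\times$ generate a locally bounded field topology, unless they generate the discrete one. This topology was considered by Koenigsmann \cite{koenigsmann} and, for NIP fields, by Dupont, Hasson, and Kuhlmann \cite{dhk}. A paper in preparation on a canonical topology for large NIP fields is cited in \cite{johnson-galois}, and may overlap with that section.

Section~\ref{sec-valuations} contains the main step. We show that the group of $m$th powers is open for finitely many valuations, because otherwise some subring has a residue field that is not Kummer large. In Section~\ref{sec-henselianity} we use Gallai's theorem to rule out certain pairs of independent topologies, and deduce Theorem~\ref{thm-three}(i). In Section~\ref{sec-rings} we reduce the case of a general ring to the same obstruction. Section~\ref{sec-consequences} contains the remaining applications.

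\textbf{Assumptions. }Rings are commutative with $1$. Rings and fields may carry additional structure unless they are called pure. Definable means definable with parameters.

\section{Preliminaries}\label{sec-preliminaries}

We refer to \cite{simon} for NIP and to \cite{engler-prestel} for valuation theory.

\subsection{Externally definable sets}
The Shelah expansion $M^{\Sh}$ of a structure $M$ is its expansion by all externally definable sets. By compactness, a directed union of sets defined by instances of a single formula is externally definable.

\begin{fact}[see \cite{simon}]\label{fact-nip}
Let $M$ be NIP.
\begin{enumerate}
\item[\normalfont (1)] {\normalfont (Shelah)} $M^{\Sh}$ is NIP and has quantifier elimination. In particular, a set externally definable in $M^{\Sh}$ is externally definable in $M$.
\item[\normalfont (2)] {\normalfont (Baldwin--Saxl)} For each definable family of subgroups of a definable group, there is $n$ such that any finite intersection of its members is the intersection of at most $n$ of them.
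\item[\normalfont (3)] {\normalfont (Sauer--Shelah)} The number of subsets of a finite set $A$ cut out by a given definable family is bounded by a polynomial in $|A|$.
\end{enumerate}
\end{fact}

\subsection{NIP rings}
An \emph{antichain} is a set of pairwise incomparable prime ideals. The next lemma is known; see \cite{delbee-halevi,johnson-fp}.

\begin{lemma}\label{lem-rings}
Let $R$ be an NIP ring.
\begin{enumerate}
\item[\normalfont (1)] The prime ideals of $R$ are externally definable. If $R$ is a domain, so are its localisations, as subsets of $\Frac R$.
\item[\normalfont (2)] The size of an antichain is bounded by an integer depending only on $\Th(R)$.
\end{enumerate}
In particular, $R$ has finitely many maximal ideals, and finitely many primes minimal over any given ideal.
\end{lemma}
\begin{proof}
(1). The complement of $\fp$ is the directed union of the sets $\{y : y\mid s\}$ for $s\notin\fp$, and $\Sigma^{-1}R$ is the directed union of the sets $s^{-1}R$ for $s\in\Sigma$.

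(2). Given an antichain $\fp_1,\ldots,\fp_n$, choose $a_i\in\fp_i\setminus\bigcup_{j\neq i}\fp_j$ by prime avoidance. Then $a_i$ divides $\prod_{j\in S}a_j$ if and only if $i\in S$.
\end{proof}

The \emph{width} $\wid(R)$ is the largest size of an antichain in an ultrapower of $R$. It is finite when $R$ is NIP, and it does not increase under ultrapowers, quotients, or localisations.

\begin{fact}[Theorem~3.22 of \cite{johnson-fp}]\label{fact-fp}
An NIP domain of positive characteristic is a henselian local ring.
\end{fact}

We need two algebraic observations. The first uses the standard fact that $1+\fn$ is an $m$-divisible group if $\fn$ is the nilradical of a ring in which $m$ is invertible. We write $K^{\times m}$ for the group of nonzero $m$th powers in $K$.

\begin{lemma}\label{lem-algebra}
Let $B$ be a subring of a field $K$.
\begin{enumerate}
\item[\normalfont (1)] Suppose $m\in B^\times$, and $\fb$ is an ideal of $B$ with $1+\fb\subseteq K^{\times m}$. Then $1+\sqrt{\fb}\subseteq K^{\times m}$.
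\item[\normalfont (2)] Suppose $B$ is local, $a\in B$, $c\in K\setminus\{a\}$, and $(c-a)^{-1}\in B$. Then $c\in B$ or $c^{-1}\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). If $y\in\sqrt{\fb}$, there is $u\in B$ with $(1+y)u^m\in 1+\fb$.

(2). Let $x=(c-a)^{-1}$. If $x$ is a unit, then $c\in B$. Otherwise $1+ax$ is a unit and $c^{-1}=x/(1+ax)\in B$.
\end{proof}

\subsection{Large fields and Kummer large fields}
A field $K$ is large if every curve over $K$ with a smooth $K$-point has infinitely many $K$-points. Separably closed fields, real closed fields, and fields with a nontrivial henselian valuation are large \cite{pop}.

\begin{definition}\label{def-kummer}
For a subgroup $H\leq K^\times$ and a finite set $F\subseteq K$, let
\[
U_F=\{x\in K : 1+ax\in H\text{ for all }a\in F\}.
\]
We call $H$ \emph{nondiscrete} if $U_F\neq\{0\}$ for every $F$. The field $K$ is \emph{Kummer large} if $K^{\times m}$ is nondiscrete for every $m$ invertible in $K$.
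\end{definition}

Kummer largeness is an elementary property. Large fields have it, since the curve $\{1+ax=y_a^m : a\in F\}$ is finite over the $x$-line and smooth at $(0,1,\ldots,1)$.

From now on $\CC$ is a closed class of NIP structures, and $\Lp$ denotes the hypothesis that every infinite field of characteristic $p$ in $\CC$ is Kummer large.

\section{The topology of a multiplicative subgroup}\label{sec-topology}

In this section $K$ is an NIP field and $H$ is a definable, nondiscrete, proper subgroup of $K^\times$. Give $K$ the topology generated by the sets $a+bH$ with $a\in K$ and $b\in K^\times$, and write $\chi(x)=xH$ for $x\neq 0$.

Invertible affine maps are homeomorphisms, $K^\times$ is open, and $\chi$ is locally constant on $K^\times$. If $0\in a+bH$, then $a\neq 0$ and $a+bH=U_{\{-1/a\}}$. So the sets $U_F$ form a basis of open neighbourhoods of $0$, and the topology is not discrete.

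\begin{remark}\label{rem-zero}
An open set $U\subseteq H\cup\{0\}$ is contained in $H$. Otherwise $U\cap\lambda U=\{0\}$ for $\lambda\in K^\times\setminus H$, and $\{0\}$ would be open.
\end{remark}

The following is an NIP counterpart of the theorems of Ellis and Namioka deducing joint continuity from separate continuity.

\begin{proposition}\label{prop-topology}
This topology is a Hausdorff field topology.
\end{proposition}
\begin{proof}
We claim that there are nonempty open sets $X,Y$ with $X+Y\subseteq H\cup\{0\}$. Suppose not. Fix $n$, and begin with $x_i=1$ for $i\leq n$ and $y_S=0$ for $S\subseteq\{1,\ldots,n\}$. We modify these elements, keeping all sums $x_j+y_T$ nonzero. For each pair $(i,S)$ with $i\notin S$ in turn, choose an open neighbourhood $X$ of $x_i$ on which every function $\chi(x+y_T)$ is defined and constant, and an open neighbourhood $Y$ of $y_S$ on which every function $\chi(x_j+y)$ is defined and constant. Replace $(x_i,y_S)$ by a point of $X\times Y$ whose sum is not in $H\cup\{0\}$. This does not alter $\chi(x_j+y_T)$ for any $(j,T)\neq(i,S)$. At the end, $x_i+y_S\in H$ if and only if $i\in S$. As $n$ was arbitrary, this contradicts NIP.

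Take $X,Y$ as in the claim. Since $X+Y$ is open, it is contained in $H$ by Remark~\ref{rem-zero}. Choose $x_0\in X$ and $y_0\in Y$, and let
\[
U=(x_0+y_0)^{-1}\bigl((X-x_0)\cap(Y-y_0)\bigr).
\]
Then $1+U+U\subseteq H$. So $U'=\bigcap_{a\in F\setminus\{0\}}a^{-1}U$ is a neighbourhood of $0$ with $U'+U'\subseteq U_F$, and addition is continuous.

For $x\neq0$, we have $x^{-1}\in a+bH$ if and only if $1-ax\neq0$ and $\chi(1-ax)=\chi(bx)$. This is an open condition, so inversion is continuous. For $y\neq0$, we have $xy\in a+bH$ if and only if $x-a/y\neq0$ and $\chi(y)\chi(x-a/y)=\chi(b)$. So multiplication is continuous on $K\times K^\times$, and the identity $xy=x(y+1)-x$ gives continuity everywhere. Points are closed, so the topology is Hausdorff.
\end{proof}

A set $X$ is \emph{bounded} if for each neighbourhood $U$ of $0$ there is $\lambda\in K^\times$ with $\lambda X\subseteq U$. Finite sets are bounded, as are finite unions, sums, and products of bounded sets (Lemma~2.1 of \cite{prestel-ziegler}). The next proof adapts the one given in \cite{johnson-translating} for topologies already known to be definable.

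\begin{proposition}\label{prop-bounded}
Some $U_F$ is bounded.
\end{proposition}
\begin{proof}
Suppose no neighbourhood of $0$ is bounded. We contradict NIP by constructing, for each $n$, elements $y_1,\ldots,y_n$ and $x_S$ for $S\subseteq\{1,\ldots,n\}$ such that $1+x_Sy_i$ is nonzero, and lies in $H$ exactly when $i\in S$. For $n=0$, take $x_\emptyset=0$.

Given these elements, choose a neighbourhood $W$ of $0$ such that each $x_S$ may be replaced by any element of $x_S+W$. Choose an open neighbourhood $W'$ of $0$ with $1+W'\subseteq H$ and $W'(1+W')\subseteq W$. As $W'$ is unbounded, there is $F$ such that $\lambda W'\not\subseteq U_F$ for all $\lambda\neq0$. Take $\lambda\neq0$ with $\lambda ax_S\in W'$ for all $a\in F$ and all $S$. For some $y\in\lambda F$ we have $1+yW'\not\subseteq H$. Then $y\neq0$, and Remark~\ref{rem-zero} gives $v\in W'$ with $1+yv\notin H\cup\{0\}$.

Let $x'_S=x_S+v(1+yx_S)\in x_S+W$. We have $1+yx_S\in H$, whereas
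\[
1+yx'_S=(1+yx_S)(1+yv)\notin H\cup\{0\}.
\]
Put $y_{n+1}=y$, and use $x'_S$ for the set $S$ and $x_S$ for the set $S\cup\{n+1\}$.
\end{proof}

\begin{corollary}\label{cor-ring}
Suppose $K$ is sufficiently saturated. Choose $F\ni1$ such that $V=U_F$ is bounded, and a small $k\prec K$ containing $F$ and parameters defining $H$.
\begin{enumerate}
\item[\normalfont (1)] If $X$ is a small union of definable bounded sets, then $\mu X\subseteq V$ for some $\mu\neq0$.
\item[\normalfont (2)] $R=\bigcup_{\lambda\in k^\times}\lambda V$ is an externally definable subring containing $k$.
\item[\normalfont (3)] There is a nonzero $t$ in the Jacobson radical of $R$ with $1+tR\subseteq H$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) holds by saturation. Since $k\prec K$, every bounded $k$-definable set lies in some $\lambda V$ with $\lambda\in k^\times$. So the union in (2) is directed and is a ring containing $k$.

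By (1), there is $t\neq0$ with $tR\subseteq V$. Then $t\in R$ and $1+tR\subseteq H$. By continuity of inversion, there is $\lambda\in k^\times$ such that every element of $1+\lambda V$ has an inverse in $1+V$. As $tR=\lambda tR\subseteq\lambda V$, we get $1+tR\subseteq R^\times$.
\end{proof}

\section{From large residue fields to valuations}\label{sec-valuations}

A locally bounded field topology need not come from valuations. The next lemma is the point at which we use the largeness of fields other than $K$.

\begin{lemma}\label{lem-lifting}
Assume $\Lp$. Let $K\in\CC$ be a field of characteristic $p$, and let $m$ be invertible in $K$. Let $B$ be a definable subring containing an infinite field, and let $\fa$ be a definable ideal of $B$. Suppose $B$ has an antichain $\fp_1,\ldots,\fp_l$ such that
\begin{equation}\label{eq-good}
\fa\subseteq\fp_1\qquad\text{and}\qquad 1+(\fp_1\cap\dots\cap\fp_l)\subseteq K^{\times m}.\tag{$\dagger$}
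\end{equation}
Then for every finite $E\subseteq B$ there is $\varepsilon\in K\setminus\fa$ with $1+\varepsilon E\subseteq K^{\times m}$.
\end{lemma}
\begin{proof}
For fixed $E$, it is enough to find $\varepsilon$ in an elementary extension. Among all elementary extensions of $K$ and all antichains in them satisfying \eqref{eq-good}, choose one with $l$ maximal; this is possible by Lemma~\ref{lem-rings}. Pass to the Shelah expansion, where the $\fp_i$ are definable, and then to an $\aleph_1$-saturated elementary extension. We keep the same notation. The $\fp_i$ still form an antichain satisfying \eqref{eq-good}. By maximality of $l$, every prime of $B$ is now comparable with some $\fp_i$.

Let $\fr=\bigcap_i\fp_i$ and $\Sigma=B\setminus\bigcup_i\fp_i$. A prime containing some $s\in\Sigma$ lies in none of the $\fp_i$, so it contains one of them. Hence $\fr\subseteq\sqrt{sB}$. Since $\fr$ and $\Sigma$ are definable, saturation gives a single $N$ such that
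\[
y^N\in sB\qquad\text{for all }y\in\fr\text{ and }s\in\Sigma.
\]
Let $B'=\Sigma^{-1}B$. For $y\in\fr$ we have $y^NB'\subseteq B$, and so $y^{N+1}B'\subseteq\fr$. Applying Lemma~\ref{lem-algebra}(1) to the ideal $y^{N+1}B'$ of $B'$ gives $1+yB'\subseteq K^{\times m}$. Therefore
\[
1+\Sigma^{-1}\fr\subseteq K^{\times m}.
\]

The maximal ideals of $B'$ are the $\Sigma^{-1}\fp_i$, so $B'/\Sigma^{-1}\fr=\prod_i\kappa_i$, where $\kappa_i=\Frac(B/\fp_i)$. The field $\kappa_1$ is infinite, has characteristic $p$, and lies in $\CC$. So there is a nonzero $\bar\varepsilon\in\kappa_1$ with $1+\bar\varepsilon\bar a\in\kappa_1^{\times m}$ for all $a\in E$. Lift $(\bar\varepsilon,0,\ldots,0)$ to $\varepsilon\in B'$. For each $a\in E$ there is then $u\in B'$ with $(1+\varepsilon a)u^m\in1+\Sigma^{-1}\fr$, and hence $1+\varepsilon a\in K^{\times m}$. Finally, $\varepsilon\notin\fa$, since $\fa\subseteq\fp_1$ and $\bar\varepsilon\neq0$.
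\end{proof}

To recognise an intersection of valuation rings we use the elements $(c-a)^{-1}$, as Johnson does in his work on dp-finite fields.

\begin{theorem}\label{thm-valuations}
Assume $\Lp$. Let $K\in\CC$ be an infinite, sufficiently saturated field of characteristic $p$. Suppose $m$ is invertible in $K$ and $K^{\times m}\neq K^\times$. Then there are externally definable valuation rings $\OO_1,\ldots,\OO_r\neq K$ of $K$, with $r\geq1$, which contain the prime field and whose maximal ideals satisfy
\[
1+(\fm_1\cap\dots\cap\fm_r)\subseteq K^{\times m}.
\]
\end{theorem}
\begin{proof}
The group $H=K^{\times m}$ is nondiscrete by $\Lp$. Take $F,V,k,R,t$ as in Corollary~\ref{cor-ring}, and work in $K^{\Sh}$. We first show that for each $c\in K\setminus k$ there is $a\in k$ with $(c-a)^{-1}\in R[1/t]$.

For $X\subseteq K$, write $X^\perp=\{y\in K : yX\subseteq R\}$. This depends only on the $k$-linear span of $X$. Let $n\geq1$ be a Baldwin--Saxl bound for the additive groups $bR$, $b\in K^\times$. Choose distinct $a_0,\ldots,a_n\in k$ and put $\ell_i=\prod_{j\neq i}(c-a_j)$. After renumbering,
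\[
\{\ell_0,\ldots,\ell_n\}^\perp=\{\ell_1,\ldots,\ell_n\}^\perp.
\]
Let $x=(c-a_0)^{-1}$. By Lagrange interpolation, $\ell_0,\ldots,\ell_n$ have the same span as $1,x^{-1},\ldots,x^{-n}$, and $\ell_1,\ldots,\ell_n$ have the same span as $x^{-1},\ldots,x^{-n}$. Multiplying both spans by $x^n$, we obtain
\[
\fa:=\{1,x,\ldots,x^{n-1}\}^\perp=\{1,x,\ldots,x^n\}^\perp.
\]
Thus $x\fa\subseteq\fa$. The definable ring $B=\{b\in K : b\fa\subseteq\fa\}$ contains $R[x]$, and $\fa\subseteq R$ is an ideal of $B$.

Suppose $x\notin R[1/t]$. As $x\fa\subseteq R$, no power of $t$ lies in $\fa$. Let $\fp_1,\ldots,\fp_l$ be the primes of $B$ minimal over $t\fa$. One of them, say $\fp_1$, does not contain $t$, and so contains $\fa$. Since $1+t\fa\subseteq H$, Lemma~\ref{lem-algebra}(1) shows that this antichain satisfies \eqref{eq-good}. Apply Lemma~\ref{lem-lifting} to
\[
E=\{ax^i : a\in F,\ 0\leq i<n\}.
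\]
We get $\varepsilon\notin\fa$ with $\varepsilon x^i\in V\subseteq R$ for all $i<n$. This contradicts the definition of $\fa$. Hence $x\in R[1/t]$.

The ring $R'=R[1/t]$ is externally definable, so it has finitely many maximal ideals $\fn_1,\ldots,\fn_r$. By the above and Lemma~\ref{lem-algebra}(2), each $R'_{\fn_j}$ is a valuation ring of $K$. Corollary~\ref{cor-ring}(1) gives $\mu\neq0$ with $\mu R'\subseteq V$. As $-1\notin V$, we have $R'\neq K=\Frac R'$, and so $R'_{\fn_j}\neq K$.

Let $\OO_j=R'_{\fn_j}[1/\mu]$. By Corollary~\ref{cor-ring}(1) again, there is $\nu\neq0$ with $\nu R'[1/\mu]\subseteq R'$. Then $\nu\OO_j\subseteq R'_{\fn_j}$, so $\OO_j\neq K$. If $y\notin\mu R'_{\fn_j}$, then $y^{-1}\in\OO_j$; thus $\fm_j\subseteq\mu R'_{\fn_j}$. It follows that $\bigcap_j\fm_j\subseteq\mu R'\subseteq V$, and $1+V\subseteq H$.
\end{proof}

\section{Henselianity}\label{sec-henselianity}

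We now show that the valuations just constructed are henselian. We state the main argument for local rings, as this will be needed in Section~\ref{sec-rings}.

\begin{definition}
A \emph{local ring of $K$} is a local subring $S\neq K$ with $\Frac S=K$. It is \emph{root closed} if it contains every $u\in K$ with $u^2\in1+\fm$, where $\fm$ is its maximal ideal. Two local rings $S_1,S_2$ of $K$ are \emph{independent} if, for all nonzero ideals $\fa_i$ of $S_i$, there is $z\in K^\times$ with $z\in\fa_1$ and $z^{-1}\in\fa_2$.
\end{definition}

These conditions are first-order, since it is enough to consider principal ideals. Nontrivial valuation rings are root closed, and independent valuations give independent rings by the approximation theorem.

\begin{remark}\label{rem-rational}
Independence is inherited by larger local rings of $K$. Also, suppose $K$ is $\aleph_1$-saturated of characteristic $0$, and $S$ is a definable local ring of $K$. There is a nonzero $c\in\bigcap_{n\geq1}nS$. The localisation $\Q S$ satisfies $c\,\Q S\subseteq S$, so $\Q S\neq K$.
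\end{remark}

We use Gallai's theorem \cite{grs} in the following form. For any finite colouring of $\Z^n$, there are $\nu\in\Z^n$ and $l\geq1$ such that $\nu,\nu+le_1,\ldots,\nu+le_n$ all have the same colour.

\begin{proposition}\label{prop-independent}
Assume $\Lz$. A field $K\in\CC$ of characteristic $0$ does not have two independent, root closed, definable local rings containing $\Q$.
\end{proposition}
\begin{proof}
Suppose $S_1,S_2$ are such rings. After passing to an elementary extension and its Shelah expansion, Theorem~\ref{thm-valuations} gives definable nontrivial valuation rings $S_3,\ldots,S_r$ containing $\Q$ such that
\[
1+J\subseteq K^{\times2},\qquad\text{where }J=\fm_1\cap\dots\cap\fm_r
\]
and $\fm_i$ is the maximal ideal of $S_i$. If $K^{\times2}=K^\times$, we simply take $r=2$. Passing to a further elementary extension, we may assume $K$ is sufficiently saturated.

\medskip
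\textbf{Claim.} Given nonzero ideals $\fa_i\subseteq\fm_i$ of $S_i$, there is $z\in K^\times$ such that $z\in\fa_1$, $z^{-1}\in\fa_2$, and, for each $i\geq3$, one of $z,z^{-1}$ lies in $\fa_i$.

\medskip
We may assume $r\geq3$. A finite intersection of valuation rings has fraction field $K$, so there is a nonzero $\lambda\in\bigcap_{i\geq3}\fa_i$. By independence, there is $z_0$ such that each $\lambda^{2j}z_0$, $0\leq j\leq r$, lies in $\fa_1$ and has its inverse in $\fa_2$. If $w_i$ is the valuation of $S_i$, $i\geq3$, then $|w_i(\lambda^{2j}z_0)|<w_i(\lambda)$ for at most one $j$. Any $j$ excluded by no $w_i$ proves the claim.

Note that such a $z$ gives a nonzero element
\[
\frac{z}{(1+z)^2}=\frac{z^{-1}}{(1+z^{-1})^2}
\]
of $\bigcap_i\fa_i$. In particular, for each finite $F\subseteq K$ there is $d\neq0$ with $dF\subseteq J$.

Let $H=\{u^2 : u\in1+J\}$, a proper definable subgroup of $K^\times$. If $u^2\in1+J$, then $u\in\pm1+\fm_i$ for each $i$, as $S_i$ is root closed. So $1+J$ has index at most $2^r$ in the group $\{u : u^2\in1+J\}$. Squaring maps this group onto $1+J$. Hence $H$ has finite index in $1+J$.

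Let $F$ and $d$ be as above, and let $x\in J$. Colour $\nu\in\Z^F$ by the coset of $H$ containing $1+x+d\sum_{a\in F}\nu_aa$. By Gallai's theorem, there are $l\geq1$ and $b$ in the additive group generated by $\{1\}\cup dF$ such that
\begin{equation}\label{eq-gallai}
ld/(x+b)\in U_F.\tag{$\ddagger$}
\end{equation}
So $H$ is nondiscrete. Now take $F,V,k,R,t$ as in Corollary~\ref{cor-ring}, with $k$ containing an element $d$ chosen for this $F$. Let $q$ be the number of maximal ideals of $R$. By \eqref{eq-gallai} and Lemma~\ref{lem-algebra}(2), for every $x\in J$ and every maximal ideal $\fn$ of $R$, either $x\in R_\fn$ or $x^{-1}\in R_\fn$.

We have $t\in J$, since $1+t\in H$. Apply the claim with $\fa_i=t^{3q+1}\fm_i$, and put
\[
z_j=t^{3j}z,\qquad x_j=\frac{z_j}{t(1+z_j)^2}\qquad(0\leq j\leq q).
\]
For each $i$, one of $z_j,z_j^{-1}$ lies in $t\fm_i$, and so $x_j\in J$.

Fix a maximal ideal $\fn$ of $R$ and a valuation $w$ of $K$ dominating $R_\fn$. Then $w(t)>0$. If $x_j\notin R_\fn$, then $x_j^{-1}=t(z_j+2+z_j^{-1})\in R_\fn$, which forces $|w(z_j)|\leq w(t)$. This holds for at most one $j$. As there are $q+1$ indices, some $x_j$ lies in $\bigcap_\fn R_\fn=R$.

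For this $j$, let $u=(1-z_j)/(1+z_j)$. Then $u^2=1-4tx_j\in1+tR\subseteq H$, so $u\in\pm(1+J)$. But $z_j\in\fm_1$ and $z_j^{-1}\in\fm_2$ give $u\in1+\fm_1$ and $u\in-1+\fm_2$. This is a contradiction, since $2$ is a unit in $S_1$ and $S_2$.
\end{proof}

\begin{corollary}\label{cor-henselian}
Assume $\Lz$, and let $K\in\CC$ be a field. Any two externally definable valuation rings of $K$ are comparable, and each of them is henselian.
\end{corollary}
\begin{proof}
Suppose $\OO_1$ and $\OO_2$ are incomparable. The ring they generate is a localisation of $\OO_1$, so its residue field lies in $\CC$. On that field, $\OO_1$ and $\OO_2$ induce independent nontrivial valuation rings. Their intersection is not local, so the field has characteristic $0$ by Fact~\ref{fact-fp}. By Remark~\ref{rem-rational}, after passing to an elementary extension we can coarsen them to independent, externally definable valuation rings containing $\Q$. This contradicts Proposition~\ref{prop-independent}.

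Now let $\OO$ be an externally definable valuation ring and $L/K$ a finite extension. The integral closure of $\OO$ in $L$ is interpretable in $K^{\Sh}$: it consists of the elements whose characteristic polynomial has coefficients in $\OO$. The extensions of $\OO$ to $L$ are its localisations at maximal ideals. They are externally definable and pairwise incomparable, so there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}(i)]
Every externally definable valuation on a field of characteristic $p$ in $\CC$ is henselian. This is Corollary~\ref{cor-henselian} if $p=0$, and Fact~\ref{fact-fp} otherwise.

Let $K\in\CC$ be infinite of characteristic $p$, and neither separably closed nor real closed. By the Artin--Schreier theorem, $K(\sqrt{-1})$ is not separably closed. So some finite extension $L$ of $K(\sqrt{-1})$ has a cyclic extension of prime degree $m$. Infinite NIP fields have no Artin--Schreier extensions \cite{ksw}, and hence $m\neq p$. Adjoining a primitive $m$th root of unity is an extension of degree prime to $m$, so we may assume $L$ contains one. Then $L^{\times m}\neq L^\times$ by Kummer theory. By Theorem~\ref{thm-valuations}, some elementary extension of $L$ has a nontrivial henselian valuation.

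We now use the Main Theorem of Jahnke--Koenigsmann \cite{jahnke-koenigsmann}. It gives one parameter-free formula in the language of rings that defines the canonical $m$-henselian valuation in every field containing $\sqrt{-1}$ and a primitive $m$th root of unity. This valuation is nontrivial whenever the field has a nontrivial henselian valuation and a cyclic extension of degree $m$. So the formula defines a nontrivial valuation on an elementary extension of $L$, and therefore on $L$. Its restriction to $K$ is nontrivial and definable in the pure field $K$. It is henselian by the first paragraph.
\end{proof}

\section{The case of rings}\label{sec-rings}

Throughout this section we assume $\Lz$. Our task is to show that every domain in $\CC$ is local. We will reduce to a pair of independent local rings of width $1$, and then make them root closed.

Let $S\in\CC$ be a domain of width $1$ which contains $\Q$ and is not a field. The radical ideals of an $\aleph_1$-saturated ultrapower of $S$ form a chain, so there is $N\geq1$ such that
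\begin{equation}\label{eq-divides}
x\mid y^N\quad\text{or}\quad y\mid x^N\qquad\text{for all }x,y\in S.\tag{$*$}
\end{equation}
This property passes to quotients and localisations. Write $\kappa(\fq)=\Frac(S/\fq)$.

\begin{definition}
A nonmaximal prime $\fq$ of $S$ is \emph{critical} if, for every nonzero ideal $\fb$ of $S/\fq$, some element of $1+\fb$ is not a square in $\kappa(\fq)$.
\end{definition}

\begin{lemma}\label{lem-critical}
$S$ has only finitely many critical primes.
\end{lemma}
\begin{proof}
Let $\fq$ be critical, and write $\bar S=S/\fq$ and $\kappa=\kappa(\fq)$. We first show that every coset of a nonzero ideal $\fb$ of $\bar S$ contains both a square and a nonsquare of $\kappa$.

Both this assertion and criticality are first-order properties of $(\kappa,\bar S)$, so here we may assume this pair is sufficiently saturated. By Theorem~\ref{thm-valuations} and Corollary~\ref{cor-henselian}, $\kappa$ has a nontrivial valuation $w$ with $1+\fm_w\subseteq\kappa^{\times2}$. By criticality, $\fm_w$ contains no nonzero ideal of $\bar S$. Any multiple of a nonzero ideal by an element of $\kappa^\times$ contains a nonzero ideal, so $w$ is unbounded below on each nonzero ideal. Given $c\in\kappa^\times$, we can therefore choose a nonunit $x\in\bar S$ with $cx\in\fb$ and $w(x)$ as small as we like. As $\bar S$ is local,
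\[
c-\frac{c}{1+x}=\frac{cx}{1+x}\in\fb.
\]
Thus $\fb$ is $w$-dense in $\kappa$. The cosets of $\kappa^{\times2}$ are $w$-open, and the assertion follows.

Now let $\fq_1\supsetneq\dots\supsetneq\fq_n$ be critical primes. For each $X\subseteq\{1,\ldots,n\}$, there is $y_X\in S$ which is a square in $\kappa(\fq_i)$ exactly when $i\in X$. Indeed, once the first $i$ conditions hold, we can meet the next by adding an element of $\fq_i$. Consider the formula
\[
\phi(y;s,e):\qquad\exists a\,\exists b\ \bigl(b\mid s\ \wedge\ e\mid(yb^2-a^2)^{N^2}\bigr).
\]
If $s\notin\fq_i$ and $e\in\fq_i$, then $\phi(y;s,e)$ implies that $y$ is a square in $\kappa(\fq_i)$.

Fix $i$. For each $X\ni i$, choose $a_X\in S$ and $b_X\notin\fq_i$ with $e_X=y_Xb_X^2-a_X^2\in\fq_i$, and let $s_i=\prod_{X\ni i}b_X$. Write $X\to Y$ if $e_X\mid e_Y^N$. By \eqref{eq-divides}, this relation is reflexive and holds in at least one direction for each pair. Choose $X$ with the most successors. Every $Y$ satisfies $X\to Z\to Y$ for some $Z$; otherwise the successors of $Y$ would include $Y$ and all those of $X$, and so be more numerous. Thus $e_i:=e_X$ divides every $e_Y^{N^2}$.

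So $\phi(y_X;s_i,e_i)$ holds if and only if $i\in X$, for all $i$ and $X$. NIP now bounds $n$.
\end{proof}

\begin{lemma}\label{lem-root}
The localisation of $S$ at some nonzero prime is root closed.
\end{lemma}
\begin{proof}
Let $\fq_0$ be the smallest nonzero critical prime, or the maximal ideal if there is none. Suppose $0\neq\fq\subsetneq\fq_0$, and take $e\in\fq_0\setminus\fq$. By \eqref{eq-divides}, every $s\notin\fq_0$ divides $e^N$, so $e^NS_{\fq_0}\subseteq S$. Hence every nonzero ideal of $S/\fq$ contains a nonzero ideal of $S_{\fq_0}/\fq S_{\fq_0}$, and $\fq S_{\fq_0}$ is not critical. Replacing $S$ by $S_{\fq_0}$, we may assume that $S$ has no nonzero critical prime.

Let $\fm$ be the maximal ideal of $S$, and let $y\in1+\fm$ be a square in $\Frac S$. We must show that $y$ is a square in $S$. Suppose not. By Zorn's lemma, there is a prime $\fq$ maximal such that $y$ is not a square in $\bar S=S/\fq$. Note that $\fq\neq\fm$.

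If $\fb$ is a nonzero proper ideal of $\bar S$, then $\sqrt{\fb}$ is a nonzero prime, since the primes form a chain. So the unit $y$ is a square modulo $\sqrt{\fb}$, and hence modulo $\fb$. That is, $y\in v^2(1+\fb)$ for some unit $v$ of $\bar S$. If $\fq\neq0$, then $\fq$ is not critical, and it follows that $y$ is a square in $\kappa(\fq)$. If $\fq=0$, this holds by hypothesis. So $y=(a/b)^2$ for some nonzero $a,b\in\bar S$.

Let $\fb=a^Nb\bar S$, and choose $v\in\bar S$ with $v^2-y\in\fb$. Put $c=bv-a$ and $c'=bv+a$, so that $cc'\in\fb$. Changing the sign of $a$ if necessary, we may assume $c'\mid c^N$ by \eqref{eq-divides}. Then $c^{N+1}\in\fb$. On the other hand, $c'=c+2a$ gives $c^2\equiv-2ac$ modulo $\fb$, and so
\[
c^{N+1}\equiv(-2a)^Nc\pmod{\fb}.
\]
Hence $a^Nc\in a^Nb\bar S$, and $b$ divides $c$. But then $a/b=v-c/b\in\bar S$, contrary to the choice of $\fq$.
\end{proof}

\begin{theorem}\label{thm-local}
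Every domain in $\CC$ is local.
\end{theorem}
\begin{proof}
Let $R$ be a counterexample of least width. After localising, we may assume that $R$ has exactly two maximal ideals $\fn_1,\fn_2$. After taking the quotient by a prime maximal among those inside $\fn_1\cap\fn_2$, we may assume that no nonzero prime lies in both. By Fact~\ref{fact-fp}, $K=\Frac R$ has characteristic $0$. Let $S_i=R_{\fn_i}$.

We check that $S_1$ and $S_2$ are independent. Let $\fa_i$ be a nonzero ideal of $S_i$, and let $\fb_i=\fa_i\cap R\neq0$. No element of $R\setminus\fn_1$ is a zero divisor modulo $\fb_1$, so every prime minimal over $\fb_1$ lies in $\fn_1$. None of these primes can lie in $\fn_2$, and hence there is $b_1\in\fb_1\setminus\fn_2$. Likewise there is $b_2\in\fb_2\setminus\fn_1$. Then $z=b_1/b_2$ satisfies $z\in\fa_1$ and $z^{-1}\in\fa_2$.

Independence passes to ultrapowers. It implies that, in an ultrapower too, no nonzero prime $\fq$ lies in both maximal ideals: otherwise $\fq R_\fq$ would contain both $z$ and $z^{-1}$ for some $z$. Suppose $\wid(S_1)=d\geq2$. An antichain of size $d$ in an ultrapower of $S_1$ consists of nonzero primes. Adding the second maximal ideal shows that $\wid(R)>d$. But localising that ultrapower of $S_1$ at the complement of the union of the antichain gives a nonlocal domain in $\CC$ of width at most $d$. This contradicts the choice of $R$. So $\wid(S_1)=1$, and similarly $\wid(S_2)=1$.

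Pass to an $\aleph_1$-saturated ultrapower of $(K,S_1,S_2)$, and replace each $S_i$ by $\Q S_i$. These rings have width $1$, so they are local, and they are proper and independent by Remark~\ref{rem-rational}. By Lemma~\ref{lem-root}, they have root closed localisations at nonzero primes. These are still independent and are externally definable, which contradicts Proposition~\ref{prop-independent}.
\end{proof}

The last step is Johnson's (Proposition~3.6 of \cite{johnson-noetherian}). We include it to show that it stays within $\CC$.

\begin{proof}[Proof of Theorem~\ref{thm-three}(ii)]
Let $R\in\CC$ be a ring. By Lemma~\ref{lem-rings} and Theorem~\ref{thm-local}, $\Spec R$ has finitely many irreducible components, each with exactly one closed point. Grouping the components by their closed points partitions $\Spec R$ into finitely many closed sets. So $R$ is a finite product of local rings, and these lie in $\CC$. If $A$ is one of them and $f\in A[X]$ is monic, then $A[X]/(f)$ lies in $\CC$, so it too is a product of local rings. This property characterises henselian local rings; see Chapter~I of \cite{raynaud}.
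\end{proof}

\section{Slimness and the uniform companion}\label{sec-consequences}

It remains to connect Kummer largeness with the other conditions from the introduction. In an NIP field, its failure is incompatible with a theory of dimension.

\begin{proposition}\label{prop-compression}
Let $K$ be an infinite NIP field which is not Kummer large. Then for some $N\geq1$ there is a map $K^{N+1}\to K^N$, definable in the pure field, whose fibres are finite and of bounded size.
\end{proposition}
\begin{proof}
Choose $H=K^{\times m}$ and $F$ with $U_F=\{0\}$, and let $n=|F|$. For every $b\in H$ and $\varepsilon\neq0$, there is then $a\in F$ with $b+a\varepsilon\notin H$. For $\bar a\in F^N$, let
\[
X_{\bar a}=\{\bar b\in H^N : \bar b+\varepsilon\bar a\notin H^N\text{ for all }\varepsilon\neq0\}.
\]

We claim that these sets cover $H^N$ when $N$ is large. Suppose $\bar b\in H^N$ lies in none of them. Then $F^N$ is covered by the boxes
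\[
\prod_{i=1}^N\{a\in F : b_i+a\varepsilon\in H\}\qquad(\varepsilon\neq0).
\]
Each box has at most $(n-1)^N$ elements. By Sauer--Shelah, applied to the set of pairs $(b_i,a)$, the number of distinct boxes is at most $P(N)$ for a polynomial $P$ independent of $\bar b$. So $n^N\leq P(N)(n-1)^N$, which fails for large $N$.

The map $(x,\bar b)\mapsto\bar b+x\bar a$ is injective on $K\times X_{\bar a}$. Piecing these maps together gives a definable map $K\times H^N\to K^N$ with fibres of size at most $n^N$. In each of the last $N$ coordinates, compose it with the map $K\to H$ sending $y\neq0$ to $y^m$ and $0$ to $1$.
\end{proof}

Following \cite{junker-koenigsmann}, a pure field is \emph{very slim} if model-theoretic algebraic closure agrees with relative field-theoretic algebraic closure in every elementarily equivalent field.

\begin{proof}[Proof of Theorems~\ref{thm-one} and \ref{thm-two}]
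Let $\CC$ be the class of all NIP structures. The implication (ii)$\implies$(i) was noted in Section~\ref{sec-preliminaries}. Since large fields are Kummer large, Theorem~\ref{thm-three} gives (i)$\implies$(ii), and also Theorem~\ref{thm-two}.

Now let $p=0$. Algebraically closed, real closed, and henselian fields of characteristic $0$ are very slim \cite{junker-koenigsmann}, so (ii)$\implies$(iii). A very slim field admits no map as in Proposition~\ref{prop-compression}. Indeed, in an elementary extension, $N+1$ elements algebraically independent over the parameters would be algebraic over the parameters and $N$ further elements. So (iii) implies $\Lz$, and hence (ii).

Finally, every field $K$ of characteristic $0$ has the $\D$-field structure $x\mapsto x\otimes1$. If $K$ is large, some elementary extension of $K$ expands to a model of $\UCd$, by Theorem~3.6 of \cite{mohamed}. Conversely, every model of $\UCd$ is large, by Remark~3.4 there. As largeness is elementary, (i)$\iff$(iv).
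\end{proof}

Recall that a theory is strongly dependent if, given infinite sequences $I_1,I_2,\ldots$ mutually indiscernible over a set $A$ and a finite tuple $z$, some $I_i$ is indiscernible over $Az$. The following extends Theorem~1.3 of \cite{johnson-noetherian}, which treats rings of finite dp-rank.

\begin{corollary}
Every strongly dependent ring is a finite product of henselian local rings.
\end{corollary}
\begin{proof}
The strongly dependent structures form a closed class; see Section~2 of \cite{hhj-survey}. By Theorem~\ref{thm-three}(ii), it is enough to check $\Lz$. If it fails, Proposition~\ref{prop-compression} gives an infinite, strongly dependent field $K$ and a definable map $f\colon K\times K^N\to K^N$ with fibres of size at most some $d$. We may assume $K$ is sufficiently saturated. Let $\phi_i(z;a)$ say that
\[
z=f(x_1,f(x_2,\ldots,f(x_{i-1},f(a,y))\ldots))\quad\text{for some }x_1,\ldots,x_{i-1},y.
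\]
For each $z$, at most $d^i$ elements $a$ satisfy $\phi_i(z;a)$. Take nonconstant sequences $I_1,I_2,\ldots$ in $K$, mutually indiscernible over the parameters of $f$, and choose $a_i\in I_i$. The set $\{\phi_i(z;a_i) : i\geq1\}$ is finitely satisfiable. No $I_i$ remains indiscernible over a realisation of it and the parameters of $f$, a contradiction.
\end{proof}

\end{document}
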